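\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\ssum}{{\sum}'}

\title{Cahn--Hilliard fronts under large, non-integrable perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In dimensions $d=2,3,4$ the planar kink of the Cahn--Hilliard equation recovers from every perturbation in $L^p\cap L^\infty$ with $p<3d/2$. The perturbation may be arbitrarily large, and its mass and energy may be infinite. The solution approaches a flattening front whose position is an explicit linear function of the data. The kink itself attracts all of $L^p\cap L^\infty$ if and only if $p<d$. The $t^{1/3}$ asymptotics of Korvola, Kupiainen and Taskinen follows without smallness, under the optimal power decay, and with the optimal remainder. For $d\ge5$ the results hold for every global bounded solution, in particular for small data.
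\end{abstract}

\section{Introduction}

Write $X=(x,y)\in\R\times\R^n$ with $n=d-1\ge1$. We study the Cahn--Hilliard equation
\begin{equation}\label{CH}
\p_tu=\Delta\mu,\qquad \mu=-\Delta u+f(u),\qquad f(u)=\tfrac12(u^3-u).
\end{equation}
It describes a binary mixture with pure phases $u=\pm1$. A flat boundary between the phases corresponds to the stationary kink $q(x)=\tanh(x/2)$, and we take $u(X,0)=q(x)+h(X)$.

On the line, stability of the kink under small localized perturbations was proved in \cite{BKT,CCO}. Optimal rates for a class of large integrable perturbations are given in \cite{OScW}, and small $L^2$ perturbations are treated in \cite{KS}. For periodic strips see \cite{DGS}. In the whole space the front relaxes on the length scale $t^{1/3}$. Define $\phi(y,t)$ through its Fourier transform,
\[
\hat\phi(\xi,t)=e^{-t|\xi|^3/3}.
\]
Korvola, Kupiainen and Taskinen \cite{KKT} showed that if $d\ge3$ and $|h|\le\delta(1+|X|)^{-r}$, with $r>d+1$ and $\delta$ small, then
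\begin{equation}\label{KKT}
u=q(x)+\frac A2\,q'(x)\phi(y,t)+\tilde u,\qquad A=\int h,
\end{equation}
with $|\tilde u|\le Ct^{-(d-1)/3-1/12}$. They left the case $d=2$ open. Howard \cite{How} proved stability under small localized perturbations for all $d\ge2$. For the sharp interface counterpart of \eqref{CH}, the Mullins--Sekerka flow, Otto, Schubert and Westdickenberg \cite{OSW} obtained optimal decay in $\R^3$ for large data of finite excess mass and energy.

Here we assume neither smallness, nor finite mass, nor finite energy. The function $-\frac A2\phi$ must then be replaced by
\begin{equation}\label{psih}
\psi_h(\cdot,t)=-\frac12\int_0^t\!\!\int_\R \mathsf p(s,x)\;\phi(\cdot,t-s)*e^{s\Delta_y}h(x,\cdot)\,dx\,ds,
\qquad \mathsf p(s,x)=\frac{|x|\,e^{-x^2/4s}}{\sqrt{4\pi s^3}} .
\end{equation}
This formula says that mass diffuses until it first hits the front, and then spreads along the front according to $\phi$.

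\begin{theorem}\label{th1}
Let $d\ge2$, $1\le p<3d/2$ and $h\in L^p\cap L^\infty(\R^d)$. Put $a=d/p$.
\begin{itemize}
\item[(a)] If $d\le4$, the solution of \eqref{CH} is global and bounded. For $d\ge5$ this holds if $\|h\|_p+\|h\|_\infty$ is small.
\item[(b)] Suppose that the solution is global and bounded. Then for $t\ge1$ we have $\|\nabla_yu\|_\infty\le Ct^{-a/3}$, and
\[
R(t):=\sup_X\big|u(X,t)-q(x-\psi_h(y,t))\big|
\]
tends to zero at an algebraic rate. For every $\eta>0$,
\begin{equation}\label{main}
R(t)\le C\big(t^{-a/3}+t^{1/2-2a/3+\eta}\big).
\end{equation}
\item[(c)] If in addition $p<d$, then $\|u-q\|_\infty\le Ct^{-(a-1)/3}$. For every $p\ge d$ there are arbitrarily small $h\in L^p\cap L^\infty$ for which the front escapes: $R(t)\to0$ and $\psi_h(0,t)\to-\infty$.
\end{itemize}
The constants depend on $h$ and $\eta$.
\end{theorem}

In the weighted spaces of \cite{KKT} we obtain the exact rates.

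\begin{theorem}\label{th2}
Let $d\ge2$ and $|h|\le C(1+|X|)^{-r}$ with $r>2/3$. If $d\ge5$, assume that the solution is global and bounded. Let $t\ge2$.
\begin{itemize}
\item[(a)] If $r<1$, then $|\psi_h|\le Ct^{(1-r)/2}$. If $r=1$, then $|\psi_h|\le C\log t$.
\item[(b)] If $1<r<d$, then $|u-q|\le Ct^{-(r-1)/3}$. If $r=d$, then $|u-q|\le Ct^{-(d-1)/3}\log t$.
\item[(c)] If $r>d$, then \eqref{KKT} holds with
\[
|\tilde u|\le C\begin{cases}t^{-(r-1)/3},&d<r<d+1,\\ t^{-d/3}\log t,&r=d+1,\\ t^{-d/3},&r>d+1.\end{cases}
\]
\end{itemize}
None of these rates can be improved, even for small $h$.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{KKT}, the gain $t^{-1/12}$ in the remainder becomes $t^{-1/3}$. For $d=3$, formula \eqref{KKT} holds for all data with $r>3$, instead of small data with $r>4$. Convergence to the kink holds for all data with $r>1$, and flattening for all data with $r>2/3$.
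\end{remark}

\begin{remark}
Two questions remain open. We do not know whether all solutions are bounded when $d\ge5$, where the equation is energy supercritical. Nor do we claim that $3d/2$ is optimal in Theorem~\ref{th1}(b). Heuristically, the tail of $h$ leaves a supersaturation of order $t^{-a/2}$, on which droplets can grow in a time of order $t^{3a/2}$. Our energy estimate needs this time to be longer than $t$.
\end{remark}

The proof splits $h$ into a small tail and a large part of finite energy, as Calder\'on \cite{Cal} did for the Navier--Stokes equations. The tail generates a slightly curved moving front, which we follow with a shift function as in \cite{How}. The main step is to bound, for all times, the energy of $u$ relative to that front. We complete a square in the direction of its normal, in the spirit of the Bogomolny identity and of the relative entropies of \cite{FLS}. The indefinite remainder is controlled by the dissipation, through a variant of the interpolation inequality of Kohn and Otto \cite{KO}. A rigidity argument then brings $u$ into the perturbative regime.

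Section~\ref{s2} sets up the integral equation and states the semigroup estimates. Sections~\ref{s3} and~\ref{s4} treat small and large perturbations, and Section~\ref{s5} proves the theorems. The linear estimates are proved in Sections~\ref{s6} and~\ref{s7}. As in \cite{KKT}, they come from a contour integral of the resolvent.

\section{Linearization}\label{s2}

We use the standard short time theory, which rests on the bounds $Ct^{-(d+j)/4}\exp(-t^{-1/4}|X-X'|)$, $t\le1$, for the $j$-th derivatives of fourth order parabolic fundamental solutions \cite{Eid}. For bounded $h$ there is a unique local bounded mild solution. It is smooth for $t>0$ and continues as long as it is bounded. A bound on $u$ bounds all derivatives away from $t=0$. The difference $g$ of two solutions satisfies $g_t=-\Delta^2g+\Delta(cg)$ with a bounded coefficient $c$. Hence $\|\nabla^jg(t)\|_p\ls t^{-j/4}\|g(0)\|_p$ on bounded time intervals, and
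\begin{equation}\label{smooth}
|\nabla^jg(t)|\ls e^{-|\cdot|}*|g(t-1)| .
\end{equation}

Put $\Lambda(u)=\frac12(1-u^2)$. Then $q'=\Lambda(q)$, $f=\Lambda\Lambda'$, $\int q'=2$ and $\int q'^2=\frac23$. The linearization at $q$ is
\[
\cL=\Delta H,\qquad H=H_0-\Delta_y,\qquad H_0=-\p^2+1-3q'=(-\p+q)(\p+q),
\]
where $\p$ is the derivative in the first variable. Every bounded function $v$ splits uniquely as
\begin{equation}\label{split}
v=w-\psi(y)\,q',\qquad \int_\R wq'=0\quad\text{for each }y.
\end{equation}

Suppose that $u$ is smooth with bounded derivatives, and that each $u(\cdot,y,t)$ is uniformly close to some translate of $q$. Then the equation $\int u\,q'(x-\psi)\,dx=0$ has a unique solution $\psi(y,t)$, and
\begin{equation}\label{dpsi}
(\psi_t,\nabla\psi)=-\int (u_t,\nabla_yu)\,q'(x-\psi)\,dx\Big/\int u_x\,q'(x-\psi)\,dx ,
\end{equation}
with denominator close to $\frac23$. We write
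\begin{equation}\label{dec}
u=Q+w(z,y,t),\qquad z=x-\psi,\qquad Q=q(\beta z),\qquad \beta=(1+|\nabla\psi|^2)^{-1/2}.
\end{equation}
Since $Q$ is odd, $\int wq'\,dz=0$. We combine $\psi$ and $w$ into $v=w-\psi q'$, as in \eqref{split}.

From now on $\nabla,\Delta,\p_t,H,\cL$ refer to the variables $(z,y,t)$, and $\nabla_X,\Delta_X$ to the original ones. We have
\[
\nabla_X=(\p_z,\nabla_y-\nabla\psi\,\p_z),\qquad \Delta_X=\nabla\cdot(1+B)\nabla,\qquad
B=\begin{pmatrix}|\nabla\psi|^2&-\nabla\psi^T\\-\nabla\psi&0\end{pmatrix}.
\]
Because $(1+|\nabla\psi|^2)Q_{zz}=f(Q)$, we find $\mu=Hv+N$ with
\begin{align*}
N={}&\Delta\psi\,(Q_z-q')+2\nabla\psi\cdot\nabla_yQ_z-\Delta_yQ-\nabla\cdot(B\nabla w)\\
&+(f'(Q)-f'(q))w+\tfrac32Qw^2+\tfrac12w^3 .
\end{align*}
Equation \eqref{CH} becomes $v_t=\cL v+\nabla\cdot\cF$, where
\[
\cF=\cF_0+\psi_tw\,e_1,\qquad
\cF_0=\nabla N+B\nabla\mu+\Big(\psi_t(Q-q)-\int_{-\infty}^zQ_t\Big)e_1 .
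\]
Starting from time $1$,
\begin{equation}\label{duh}
v(t)=e^{(t-1)\cL}v(1)+\int_1^te^{(t-s)\cL}\nabla\cdot\cF(s)\,ds .
\end{equation}

We measure functions by their averages. For $0<k\le1$ let $M_kg$ be the supremum of the mean values of $|g|$ over balls of radius $1/k$. For $0\le a\le d$ let
\[
[g]_a=\sup_{k\le1}k^{-a}M_kg .
\]
Then $[g]_{d/p}\ls\|g\|_p$, and $M_lg\ls M_kg$ for $l\le k$. Convolution with an integrable kernel increases $M_k$ by a bounded factor only, and so does the change of variables $x\leftrightarrow z$. To a function \eqref{split} we attach
\begin{gather*}
\cS=\|\nabla\psi\|_{C^5}+\|w\|_{C^6},\qquad
\cG=\sum_{j=1}^6|\nabla^jw|+e^{-|z|/2}\sum_{j=2}^6|\nabla^j\psi|,\\
\cH=|\psi_t|+|\nabla Hv|+|\Delta_yw| .
\end{gather*}

\begin{lemma}\label{flux}
Let $u$ be a solution of the form \eqref{dec} with $\cS$ small.
\begin{itemize}
\item[(a)] $M_k\cF_0\ls\cS\,M_k\cG$ and $M_k\Delta_X\mu\ls M_k\cG$. If $\cS(tv_t)\le1$, the first bound also holds for $t\p_t\cF_0$, with $\cS(v)+\cS(tv_t)$ and $\cG(v)+\cG(tv_t)$ in place of $\cS$ and $\cG$.
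\item[(b)] For each $j$ there is an $m$ such that, at corresponding points,
\[
|\nabla^j\cF|+|\nabla^jw|+e^{-|z|/2}\big(\min(|\psi|,1)+|\nabla^{j+1}\psi|\big)\ls
\Theta:=e^{-|\cdot|/4}*\sum_{i\le m}|\nabla_X^i(u-q)| .
\]
The constant depends on bounds for the derivatives of $u$, but not on $\|\psi\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\cG^*=\cG+e^{-|\cdot|/4}*_z\cG$. From $w(z)=\frac12\int q'(z')(w(z)-w(z'))\,dz'$ we get $e^{-|z|/2}|w|\ls\cG^*$. The formula for $N$ now gives $|\nabla N|\ls\cS\cG^*$, and $|\nabla^j\mu|\ls\cG^*$ for $j=1,2,3$. By \eqref{dpsi} with $u_t=\Delta_X\mu$, also $e^{-|z|/2}(|\psi_t|+|\nabla\psi_t|)\ls\cG^*$. Since $Q_t$ is odd, $\int_{-\infty}^zQ_t=O(|\nabla\psi||\nabla\psi_t|e^{-|z|/2})$. Thus, after inserting \eqref{dpsi}, each term of $\cF_0$ has one factor bounded by $\cS$ and one bounded by $\cG^*$. The other factors are bounded and depend smoothly on $\nabla\psi$, $w$ and their derivatives. The product rule gives the last claim.

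(b) We have $|\int q(x)q'(x-\psi)dx|\gtrsim\min(|\psi|,1)$ and $\nabla_yq=0$. So the definition of $\psi$ and \eqref{dpsi} bound $\min(|\psi|,1)$ and the derivatives of $\psi$ by $C\Theta(\psi(y),y)\le Ce^{|z|/4}\Theta(X)$. Next,
\[
w=(u-q)(X)+\big(q(x)-q(x-\psi)\big)+\big(q(z)-Q\big).
\]
Only the middle term with $|\psi|>1$ needs comment. In that case $|u-q|\gtrsim1$, and hence $\Theta\gtrsim1$, for $x$ between $0$ and $\psi$. Away from this segment the middle term and its derivatives decay at exponential rate $1$. Finally, each term of $\nabla^j\cF$ contains a factor $\nabla^iw$ or $e^{-|z|/2}\nabla^{i+1}\psi$.
\end{proof}

To state the linear estimates put
\[
\theta_k=k^d(1+k|z|+k|y|)^{-2d-2},\qquad \tilde\theta_k=e^{-|z|/4}k^n(1+k|y|)^{-2d-2}.
\]
Write $\ssum c_k$ for the sum of $e^{-ctk^3}c_k$ over dyadic $k\in[t^{-1/2},1]$, where $c>0$ is a small constant. Then
\begin{equation}\label{sums}
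\ssum k^b\ls t^{-b/3}\quad(b>0),\qquad \ssum1\ls\log(1+t),\qquad \ssum k^b\ls t^{-b/2}\quad(b<0).
\end{equation}

\begin{lemma}\label{semi}
Let $M_1h+M_1F<\infty$, let $v=e^{t\cL}(h+\nabla\cdot F)$ be split as in \eqref{split}, and let $J_k=\theta_k*(k^{-1}|h|+|F|)$. For $t\ge1$ and $j\ge0$,
\begin{align*}
|\nabla^j\psi|&\ls\ssum k^jJ_k(0,y),\qquad\quad |\nabla^jw|\ls\ssum(tk)^{-1}J_k,\\
|\nabla Hv|+|\Delta_yw|&\ls t^{-1}\ssum(J_k+\tilde\theta_k*|F|),\\
|\nabla^{j+1}w|&\ls t^{-1}\ssum(J_k+\tilde\theta_k*|F|)+e^{-|z|/2}\ssum k^2J_k(0,y).
\end{align*}
The same bounds hold for $(t\p_t)^iv$. If $F=0$, then
\begin{equation}\label{lead}
\|\psi-\psi_h\|_\infty\ls\ssum M_kh .
\end{equation}
Here $h$ may also be the Dirac mass at the origin, with $\psi_h=-\frac12\phi$.
\end{lemma}

Write $k\wedge l$ and $k\vee l$ for the minimum and the maximum. We have $\theta_k*|g|\ls M_kg$ and $M_l(\theta_k*|g|)\ls M_{k\wedge l}g$. Moreover
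\[
M_l\big(e^{-|z|/2}(\theta_k*|g|)(0,y)\big)\ls(k\vee l)M_{k\wedge l}g .
\]
For $l\ge k$ this follows from $M_le^{-|z|/2}\ls l$. For $l<k$ use that $(\theta_k*|g|)(0,y)$ is comparable to $(\theta_k*|g|)(z,y)$ on $|z|\le1/k$. So, with $J_{kl}=k^{-1}M_{k\wedge l}h+M_{k\wedge l}F$, Lemma~\ref{semi} yields
\begin{equation}\label{avg}
M_lw\ls\ssum(tk)^{-1}J_{kl},\qquad
M_l\cG\ls t^{-1}\ssum(J_{kl}+M_lF)+\ssum k^2(k\vee l)J_{kl}.
\end{equation}

The lemma does not cover the part $t-s\le1$ of the integral in \eqref{duh}, which we call the \emph{recent part}. By the short time theory, its contribution to each quantity below is bounded by the same norm ($M_l$ or the supremum) of $\sum_{j\le12}|\nabla^j\cF(s)|$, $s\in[t-1,t]$. We recover the lost derivatives by interpolation. The Gagliardo--Nirenberg inequality on unit balls and H\"older's inequality show that for all $j$ and $\vartheta>0$ there is an $m$ with
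\begin{equation}\label{GN}
M_l\nabla^j\cF\ls(M_l\cF)^{1-\vartheta}\Big(\sum_{i\le m}M_l\nabla^i\cF\Big)^{\vartheta}.
\end{equation}
For $l=1$ the left side may be replaced by $\|\nabla^j\cF\|_\infty$.

\section{Small perturbations}\label{s3}

The first proposition allows a large initial displacement of the front. Put
\[
\|\psi\|_{(\alpha)}=\sup_{y\ne y'}\frac{|\psi(y)-\psi(y')|}{|y-y'|^{1-\alpha}}\ls\|\nabla\psi\|_\infty^{1-\alpha}\|\psi\|_\infty^{\alpha}.
\]

\begin{proposition}\label{small}
Let $\frac9{20}\le\alpha\le\frac34$ and let $\mathcal B$ be a bounded subset of $C_b^\infty(\R^d)$. There are $\delta_0$ and $C$ with the following property. Let $u(1)\in\mathcal B$ have the form \eqref{dec} with $\psi(1)$ bounded, and suppose that at $t=1$
\begin{equation}\label{data}
\|\nabla\psi\|_{C^{20}}+\|w\|_{C^{20}}+\|\psi\|_{(\alpha)}+[w]_\alpha\le\delta\le\delta_0 .
\end{equation}
Then the solution is global. With $K=C\delta$, both $v$ and $tv_t$ satisfy, for $t\ge1$ and $l\le1$,
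\begin{equation}\label{boot}
\begin{gathered}
\cS\le Kt^{-\alpha/3},\qquad \|w\|_\infty\le Kt^{-\alpha/2},\qquad \|\cG\|_\infty\le Kt^{-(1+\alpha)/3},\\
M_l\cG\le K\big(t^{-(1+\alpha)/2}+l\,t^{-(1+\alpha)/3}\big),\qquad \|\cH\|_\infty\le Kt^{-(1+2\alpha)/3+1/100}.
\end{gathered}
\end{equation}
Moreover $|\psi(t)-\psi(1)|+t|\psi_t|\le C\delta t^{(1-\alpha)/2}$.
\end{proposition}

\begin{proof}
Let $K=K(T)$ be the best constant in \eqref{boot} on $[1,T]$. It is continuous in $T$, and $K(1)\ls\delta$. While $K$ is small, $u$ and its derivatives are bounded in terms of $\mathcal B$, and the solution and its decomposition continue. So it suffices to show that $K\ls\delta+K^{3/2}$.

By Lemma~\ref{flux}(a),
\begin{equation}\label{Fb}
M_k\cF(s)+M_k(s\p_s\cF)\ls K^2\big(s^{-b}+k\,s^{-(1+2\alpha)/3}\big),
\end{equation}
where
\begin{equation}\label{bdef}
b=\min\Big(\frac12+\frac{5\alpha}6,\ \frac13+\frac{7\alpha}6-\frac1{100}\Big)\ge\frac{2+\alpha}3+0.03 .
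\end{equation}
Lemma~\ref{semi}, \eqref{sums} and \eqref{avg} give the following bounds for the linear evolution after a time $\tau\ge1$. Here $\mathsf l=\log(1+\tau)$, and $\|\cG\|_\infty$ obeys the bound for $l=1$.
\[
\begin{array}{l|ccccc}
\text{source}&\cS&\|w\|_\infty&M_l\cG&\|\cH\|_\infty&\|\psi\|_\infty\\ \hline
h,\ J_k\le k^{\alpha-1}&\tau^{-\frac\alpha3}&\tau^{-\frac\alpha2}&\tau^{-\frac{1+\alpha}2}+l\tau^{-\frac{1+\alpha}3}&\tau^{-\frac{1+\alpha}2}&\tau^{\frac{1-\alpha}2}\\
M_kF\le1&\tau^{-\frac13}&\tau^{-\frac12}&\mathsf l/\tau+l\tau^{-\frac23}&\mathsf l/\tau&\mathsf l\\
M_kF\le k&\tau^{-\frac23}&\mathsf l/\tau&l\,\mathsf l/\tau&\mathsf l/\tau&\tau^{-\frac13}
\end{array}
\]
To estimate $e^{(t-1)\cL}v(1)$ on the line $y=y_0$, add the stationary solution $\psi(y_0,1)q'$ to $v(1)$. This only changes $\psi$ by a constant, and by \eqref{data} it makes $J_k(z,y_0)\ls\delta k^{\alpha-1}$. So the first row applies and gives the required bounds with constant $C\delta$. For $t\le2$ use the short time theory instead.

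Up to logarithms, the second row integrated against $s^{-(2+\alpha)/3}$ gives
\[
t^{-\frac\alpha3},\quad t^{-\frac16-\frac\alpha3},\quad t^{-\frac{2+\alpha}3}+l\,t^{-\frac{1+\alpha}3},\quad t^{-\frac{2+\alpha}3},\quad t^{\frac{1-\alpha}3},
\]
and the third row integrated against $s^{-(1+2\alpha)/3}$ gives
\[
t^{-\frac{2\alpha}3},\quad t^{-\frac{1+2\alpha}3},\quad l\,t^{-\frac{1+2\alpha}3},\quad t^{-\frac{1+2\alpha}3},\quad t^{\frac{1-2\alpha}3}.
\]
The terms $t^{-\alpha/3}$ and $lt^{-(1+\alpha)/3}$ carry no logarithm, and all the others are better than required by a power of $t$. All spatial derivatives of $\cF$ and $s\p_s\cF$ are $O(s)$. Hence by \eqref{GN} the recent part contributes at most
\[
CK^{3/2}t^{1/100}\big(t^{-(2+\alpha)/3}+l\,t^{-(1+2\alpha)/3}\big),
\]
with $l=1$ for the supremum norms. This is within \eqref{boot}.

Finally, with $\tau=t-s$, an integration by parts gives
\[
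tv_t=t\cL e^{(t-1)\cL}v(1)+e^{(t-1)\cL}\nabla\cdot\cF(1)
+\int_1^t\Big(\p_\tau(\tau e^{\tau\cL})\nabla\cdot\cF+e^{\tau\cL}\nabla\cdot(s\p_s\cF)\Big)ds .
\]
The same estimates apply to these terms. So $K\ls\delta+K^{3/2}$, and the last column gives the bound on $\psi$.
\end{proof}

Faster decay of the data gives faster relaxation, without further smallness. Let $\psi^{\rm nl}$ be the contribution to $\psi$ of the integral in \eqref{duh}.

\begin{proposition}\label{upgrade}
Let $a=d/p\in(\frac23,d]$. In Proposition~\ref{small} let $\delta$ be small enough, depending on $d,a,\alpha,\mathcal B$, and suppose that all derivatives of $u(1)-q$ lie in $L^p$. Then $[w]_a$ is bounded in time, $\cS\ls t^{-a/3}$, and for every $\eta>0$
\[
\|\psi^{\rm nl}\|_\infty\ls\min\big(t^{-1/90},\ t^{-a/3}+t^{1/2-2a/3+\eta}\big).
\]
The constants depend on $u(1)$.
\end{proposition}

\begin{proof}
Since $(k\vee l)(k\wedge l)^a\le k^{2/3}l^a$, Lemma~\ref{semi} and \eqref{avg} give
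\[
\begin{array}{l|ccccc}
\text{source}&[w]_a&[\cG]_a&\cS&\|\psi_t\|_\infty&\|\psi\|_\infty\\ \hline
{[h]_a}\le1&1&\tau^{-\frac12}&\tau^{-\frac a3}&\tau^{-\frac12-\frac a3}&\\
{[F]_a}\le1&\tau^{-\frac12}&\tau^{-\frac89}&\tau^{-\frac{1+a}3}&\tau^{-1-\frac a3}&\tau^{-\frac a3}
\end{array}
\]

\emph{Step 1.} For a large fixed $m$ let
\[
Y=\sup_{1\le t\le T}\big([w]_a+t^{1/2}[\cG]_a\big)+\sum_{j\le m}[\nabla_X^j(u(1)-q)]_a .
\]
By Lemma~\ref{flux}(b), $Y$ and the norms $[\nabla^jv(1)]_a$ are finite. By \eqref{boot}, $t^{-1/2}\cS+\|\psi_t\|_\infty\ls\delta t^{-0.62}$. Therefore
\begin{equation}\label{Fa}
[\cF]_a\ls\big(t^{-1/2}\cS+\|\psi_t\|_\infty\big)Y\ls\delta\,t^{-0.62}\,Y .
\end{equation}
Integrating $[\Delta_X\mu]_a\ls Y$ in time and using \eqref{smooth}, we get $[\nabla_X^j(u-q)]_a\ls tY$ for $j\le m$. By Lemma~\ref{flux}(b) and \eqref{GN} with $\vartheta=\frac1{20}$, the recent part is $O(\delta^{1/2}t^{-1/2}Y)$. Since $\frac19-0.62<-\frac12$, the table gives $Y\le C_{u(1)}+C\delta^{1/2}Y$. So $Y$ is bounded independently of $T$.

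\emph{Step 2.} Let $b_*=\frac12+\frac a3$, and let $\eta$ stand for an arbitrarily small positive number. Suppose that $t^{-1/2}\cS+\|\psi_t\|_\infty\ls t^{-b}$ with $0.62\le b<b_*$. Then $[\cF]_a\ls t^{-b}$, and the table and \eqref{GN} give
\[
\cS\ls t^{-a/3}+t^{\eta}\big(t^{-b}+t^{(2-a)/3-b}\big),\qquad\text{so that}\qquad
t^{-1/2}\cS\ls t^{-b_*}+t^{-b-1/20}.
\]
The data and the times $s<t/2$ contribute $O(t^{-b_*})$ to $\psi_t$. For $s>t/2$ we use
\[
M_1\cF\ls s^{-1/2}\cS+\|\psi_t\|_\infty\|w\|_\infty\ls s^{-b_*}+s^{-b-1/20},
\]
the second row of the first table, and \eqref{GN}. This loses a factor $t^\eta$. Thus $b$ can be replaced by $\min(b_*,b+\frac1{20})-\eta$. After finitely many steps we have $\cS\ls t^{-a/3}$ and $[\cF]_a\ls t^{-b_*+\eta}$. The last column then gives $|\psi^{\rm nl}|\ls t^{-a/3}+t^{1/2-2a/3+\eta}$.

\emph{Step 3.} Suppose that \eqref{boot} holds, with some constant, for an exponent $\alpha\in[\frac9{20},\frac23)$. Let $\alpha'=\min(\alpha+\frac1{20},\frac23)$. We have $[v(1)]_{\alpha'}<\infty$, and the number $b$ in \eqref{bdef} exceeds $(2+\alpha')/3$. So the computation in Proposition~\ref{small} gives the first four bounds of \eqref{boot} with exponent $\alpha'$. These improve the right side of \eqref{Fb} to $s^{-(2+\alpha')/3}+ks^{-(1+2\alpha')/3}$, and the fifth bound follows.

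We may therefore assume that \eqref{boot} holds with $\alpha\ge\frac23$. Then \eqref{Fb} and \eqref{Fa} give
\[
M_k\cF\ls\min\big(s^{-19/18},k^{2/3}s^{-1/2}\big)+ks^{-7/9}\le k^{1/30}s^{-1.02}+ks^{-7/9}.
\]
By Lemma~\ref{semi}, $|\psi^{\rm nl}|\ls t^{-1/90}+t^{-1/9}$.
\end{proof}

\section{Large perturbations}\label{s4}

The goal of this section is the following.

\begin{proposition}\label{entry}
Let $h\in L^p\cap L^\infty$ with $p<3d/2$. If $d\le4$, the solution is global and bounded. In any dimension, if the solution is global and bounded, there are times $t_j\to\infty$ at which it has the form \eqref{dec} with $\psi$ bounded, and along which the left side of \eqref{data} with $\alpha=\frac9{20}$ tends to zero.
\end{proposition}

\subsection*{An interpolation inequality}

For $g\in\bigcap_jH^j(\R^d)$ put $U=q(z)+g$ and
\[
\be^0=\big(U_z-\Lambda(U),\nabla_yU\big)=\big(g_z+qg+\tfrac12g^2,\nabla_yg\big),\qquad
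\cE=\int|\be^0|^2,\qquad \cE_y=\int(\be^0_1)^2dz .
\]
Expanding the squares gives
\begin{equation}\label{bog}
\int\big(U_z^2+\Lambda(U)^2\big)dz=\tfrac43+\cE_y,\qquad
\cE=\int|\nabla g|^2+f'(q)g^2+qg^3+\tfrac14g^4 .
\end{equation}
In particular $\|g^2\|_2^2\ls\cE+\|g\|_2^2$.

On a fixed line let $z_0$ be a zero of $U$, and put $q_0=q(\cdot-z_0)$. The difference $W=U-q_0$ solves $W'=-(q_0+\frac12W)W+\be_1^0$ with $W(z_0)=0$. Integrating outwards from $z_0$ as long as $|W|\le1$, we obtain
\begin{equation}\label{ode}
|U-q_0|\ls e^{-|\cdot|/2}*_z|\be_1^0|,
\end{equation}
provided the right side is uniformly small on that line.

\begin{lemma}\label{interp}
If $g=g_0+\nabla\cdot\mathbf j$ and $L\ge1$, then
\[
\int\min(1+|z|,L)\,g^2\ls L^2\cE+L\|g_0\|_2^2+L^{-1}\|\mathbf j\|_2^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Let $\sigma$ be smooth and nondecreasing, with $\sigma(u)=\pm1$ for $\pm u\ge\frac12$. Let $\varphi$ and $\tilde\varphi$ be nonnegative, compactly supported mollifiers of width $L$ in $z$ and in $y$. Put $\chi=\sigma(U)-\sigma(q)$ and $m=\varphi*_z\chi\in L^2$. We claim that on each line
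\begin{equation}\label{line}
\int\min(1+|z|,L)g^2dz\ls L^2\cE_y+L\!\int\! m^2dz,\qquad
\int|\varphi*(g-\chi)|^2dz\ls\cE_y+L^{-2}\!\int\! m^2dz .
\end{equation}
Call a line good if $\cE_y$ is below a small fixed constant, so that \eqref{ode} holds. Call it bad otherwise.

On a bad line $1\ls\cE_y$. As $|U-\sigma(U)|+|\sigma'(U)|\ls|\Lambda(U)|$, \eqref{bog} gives $\int(g-\chi)^2+\int|\chi_z|\ls\cE_y$. Hence $\int(\chi-m)^2\ls\int|\chi-m|\ls L\cE_y$, and \eqref{line} follows.

On a good line, \eqref{ode} lets us replace $U$ by $q_0$ at the cost of errors $O(\cE_y^{1/2})$ in $L^2$. For $U=q_0$, the function $m$ has integral $-2z_0$ and is supported in an interval of length $O(L+|z_0|)$. So $\int m^2\gtrsim z_0^2/(L+|z_0|)$. The first left side in \eqref{line} is $O(\min(z_0^2,L|z_0|))$. The second is $O(L^{-1}\min(1,z_0^2/L^2))$, because $g-\chi$ is the difference of two translates of the integrable function $q-\sigma(q)$. This proves \eqref{line}.

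Next, \eqref{bog} gives $\int|\nabla_y\chi|\,dz\ls(1+\cE_y)^{1/2}\|\nabla_yg\|_{L^2_z}$. So the restriction of $\nabla_ym$ to the good lines has squared $L^2$ norm $O(\cE/L)$, and its restriction to the bad lines has $L^1$ norm $O(\cE)$. An increment of $m$ in $y$ is at most $\min(4,a_1+a_2)$, where $a_1,a_2$ are the integrals of the moduli of these two restrictions along the segment. Its square is $O(a_1^2+a_2)$. Therefore $\|m-\tilde\varphi*m\|_2^2\ls L\cE$. With the second bound in \eqref{line},
\[
\|m\|_2^2\ls L\cE+L^{-2}\|m\|_2^2+\|\tilde\varphi*\varphi*g\|_2^2 .
\]
The middle term is absorbed, and the last is $O(\|g_0\|_2^2+L^{-2}\|\mathbf j\|_2^2)$. Now use the first bound in \eqref{line}.
\end{proof}

\subsection*{The relative energy}

Increasing $p$ if necessary, we assume in this section that $\alpha=d/p\in(\frac23,\frac34]$. Put $\gamma=\frac\alpha2-\frac13>0$. After a short time all derivatives of $u-q$ lie in $L^p\cap L^\infty$, and we relabel that time as $t=1$. Let $\bar u$ be the solution obtained by smoothly cutting off $u(1)-q$ inside a large ball. Then $\bar u(1)$ stays in a bounded subset of $C_b^\infty$ and satisfies \eqref{data} and $|\bar\psi(1)|\le\delta$, where $\delta\to0$ as the ball grows. So Propositions~\ref{small} and~\ref{upgrade} apply to $\bar u$.

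For the rest of this section $z=x-\bar\psi$, and $Q,\beta$ belong to $\bar u=Q+\bar w$. Put
\[
g=u-\bar u,\qquad \nu=\mu-\bar\mu,\qquad D=\|\nabla_X\nu\|_2^2 .
\]
On the life span $[1,T^*)$ of $u$ we have $g\in\bigcap_jH^j$. We define $U$, $\be^0$ and $\cE$ from $g$ in the coordinates $(z,y)$.

\begin{lemma}\label{energy}
If $\delta$ is small enough, then $\sup_{t<T^*}\cE+\int_1^{T^*}D\,dt<\infty$.
\end{lemma}

\begin{proof}
The relative energy
\[
E=\int\tfrac12|\nabla_Xg|^2+\tfrac12f'(\bar u)g^2+\tfrac12\bar ug^3+\tfrac18g^4
\]
has derivative $\nu$ with respect to $g$. Let $\bn=\beta(1,-\nabla\bar\psi)$, and put
\[
\mathsf c=\tfrac13\nabla_X\cdot\bn,\qquad \mathsf b=\bar u+\mathsf c,\qquad \Phi=\mathsf bg+\tfrac12g^2,\qquad \be=\nabla_Xg+\Phi\,\bn .
\]
The cross term in $\frac12|\be|^2$ integrates to $-\frac12\int\big(\nabla_X\cdot(\mathsf b\bn)g^2+\mathsf cg^3\big)$. So the cubic and quartic terms match those of $E$ exactly, and
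\begin{equation}\label{square}
E=\frac12\int|\be|^2+\frac12\int\Pi g^2,\qquad
\Pi=f'(\bar u)-\mathsf b^2+\nabla_X\cdot(\mathsf b\bn)=\bn\cdot\nabla_X\mathsf b-\Lambda(\mathsf b)+\tfrac32\mathsf c^2 .
\end{equation}
We first show that
\begin{equation}\label{Pi}
|\Pi|+t|\Pi_t|\ls\delta\min\big(t^{-\alpha}(1+|z|),t^{-\alpha/2}\big)\le\delta\,t^{-2/3-\gamma}\min(1+|z|,t^{1/3}).
\end{equation}
Write $\mathsf b=Q+\mathsf r$ with $\mathsf r=\bar w+\mathsf c$. We have $\bn\cdot\nabla_X=\beta^{-1}\p_z-\beta\nabla\bar\psi\cdot\nabla_y$ and $\beta^{-1}Q_z=\Lambda(Q)$. Hence
\[
\Pi=\beta^{-1}\mathsf r_z+Q\mathsf r+\tfrac12\mathsf r^2-\beta\nabla\bar\psi\cdot\nabla_y(Q+\mathsf r)+\tfrac32\mathsf c^2 .
\]
Since $\mathsf c=-\frac13\nabla\cdot(\beta\nabla\bar\psi)$, the linear part of $\Pi$ is $\Xi=(\p_z+q)(\bar w-\frac13\Delta\bar\psi)$. By \eqref{boot}, $\Pi-\Xi=O(\delta t^{-\alpha})$ and $\Xi=O(\delta t^{-\alpha/2})$, and the same holds after applying $t\p_t$. The factorization of $H_0$ gives
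\[
-\frac{(q'\Xi)_z}{q'}=(-\p_z+q)\Xi=\big(H\bar v-\tfrac13\Delta\bar\psi\big)+\Delta_y\bar w .
\]
The bracket is orthogonal to $q'$, because $\int q'H\bar v\,dz=\frac23\Delta\bar\psi$. So the right side is at most $C(1+|z|)\|\cH\|_\infty\ls\delta t^{-\alpha}(1+|z|)$. Integrating from $\pm\infty$ for $\pm z\ge0$ gives the same bound for $\Xi$. By linearity it holds for $t\Xi_t$ too. This proves \eqref{Pi}.

Let $\cW=t^{-2/3}\int\min(1+|z|,t^{1/3})g^2$, so that $\|g\|_2^2\le t^{2/3}\cW$. The components of $\be$ are
\[
\be_1=g_z+\beta\Phi=\be_1^0+O\big(\delta t^{-\alpha/2}(|g|+g^2)\big)\qquad\text{and}\qquad \nabla_yg-\be_1\nabla\bar\psi .
\]
With \eqref{bog}, \eqref{square} and \eqref{Pi} this gives
\begin{equation}\label{E1}
\|\be\|_2^2\ls\cE+\cW,\qquad |2E-\cE|\ls\delta(\cE+\cW).
\end{equation}
In the moving coordinates $g_t=\Delta_X\nu+\bar\psi_tg_z$. Therefore
\[
\frac{dE}{dt}=-D-\int\bar\psi_tg\,\nu_z+\int\be\cdot\dot\be+\frac12\int\Pi_tg^2,
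\]
where $\dot\be$ is the time derivative of $\be$ with $g(z,y)$ held fixed:
\[
\dot\be=-(0,\nabla\bar\psi_t)g_z+\bn_t\Phi+\mathsf b_tg\,\bn
=-(0,\nabla\bar\psi_t)\,\be_1+\Big(\frac{\beta_t}\beta\Phi+\mathsf b_tg\Big)\bn .
\]
By Proposition~\ref{small},
\[
|\bar\psi_t|\ls\delta t^{-(1+\alpha)/2},\qquad |\nabla\bar\psi_t|\ls\delta t^{-1-\alpha/3},\qquad |\beta_t|+|\mathsf b_t|\ls\delta t^{-1-\alpha/2}.
\]
Also $\|g\|_2+\|\Phi\|_2\ls t^{1/3}(\cE+\cW)^{1/2}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{E2}
\frac{dE}{dt}+\frac12D\le C\delta\,t^{-1-\gamma}(\cE+\cW).
\end{equation}
Finally, in the original coordinates $g(t)=g(1)+\nabla_X\cdot\mathbf j$ with $\mathbf j=\int_1^t\nabla_X\nu$, and $\|\mathbf j\|_2^2\le t\int_1^tD$. In the coordinates $(z,y)$ the last term is the divergence of $(\mathbf j_1-\nabla\bar\psi\cdot\mathbf j_y,\,\mathbf j_y)$. So Lemma~\ref{interp} with $L=t^{1/3}$ gives
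\begin{equation}\label{E3}
\cW\ls\cE+\|g(1)\|_2^2+\int_1^tD .
\end{equation}
By \eqref{E1}--\eqref{E3}, the quantity $Y=\sup_{t\le T}\cE+\int_1^TD$ satisfies $Y\le C_{g(1)}+C\delta Y$ for all $T<T^*$. The constant $C$ does not depend on the cutoff, and the lemma follows.
\end{proof}

\subsection*{Boundedness and rigidity}

\begin{lemma}\label{bounded}
If $d\le4$, then $u$ is bounded, and hence $T^*=\infty$.
\end{lemma}

\begin{proof}
By \eqref{bog} and Lemma~\ref{energy}, the integral of $u^4$ over unit balls is uniformly bounded. If $u$ is unbounded, choose $X_j$ and $t_j\to T^*$ with $m_j=|u(X_j,t_j)|\ge\frac12\sup_{t\le t_j}\|u\|_\infty\to\infty$. The functions $m_j^{-1}u(X_j+X/m_j,t_j+t/m_j^4)$ are bounded by $2$. A subsequence converges locally smoothly on $\R^d\times(-1,0]$ to a function $u_\infty$ with $|u_\infty(0,0)|=1$.

The rescaling multiplies both $\int u^4$ and $\iint|\nabla_X\mu|^2$ by $m_j^{d-4}\le1$. Hence $u_\infty(\cdot,0)\in L^4$. Since $D$ is integrable and $\nabla_X\bar\mu$ is bounded, $-\Delta u_\infty+\frac12u_\infty^3$ is constant in space. The function $u_\infty(\cdot,0)$ and its derivatives vanish at infinity, so the constant is zero. The maximum principle gives $u_\infty(\cdot,0)=0$, a contradiction.
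\end{proof}

\begin{lemma}\label{rigid}
Let $U$ be a bounded solution of $\Delta U=f(U)$ on $\R^d$. Suppose that $\be^0=\nabla U-\Lambda(U)e_1$ is in $L^2$ and that $\int_{|y|<R}(U_z^2+\Lambda(U)^2)\ls R^n$ for $R\ge1$. Then $\be^0=0$.
\end{lemma}

\begin{proof}
Let $n\ge3$. The equation reads $\nabla\cdot\be^0=-\Lambda'(U)\be_1^0$, and it implies $\frac12\p_{y_i}|\be^0|^2=\nabla\cdot(\be^0\p_{y_i}U)$. Multiply by $y_i$ times a cutoff at radius $R$, sum over $i$, and let $R\to\infty$. This gives $\frac n2\int|\be^0|^2=\int|\nabla_yU|^2$, so $\be^0=0$.

Let $n\le2$. Modica's theorem \cite{Mod} states that bounded entire solutions of $\Delta U=f(U)$ satisfy $|\nabla U|^2\le\Lambda(U)^2$. Hence
\[
T:=\tfrac12\big(\Lambda(U)^2+|\nabla_yU|^2-U_z^2\big)\ge|\nabla_yU|^2 .
\]
By the equation, $T_z=\nabla_y\cdot(U_z\nabla_yU)$. Integrate this over $z<z_0$ against a cutoff in $y$. We get
\[
\int_{|y|<R}T(z_0,y)\,dy\ls R^{n/2-1}\|\nabla_yU\|_{L^2(|y|>R)}\to0 .
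\]
So $U$ is independent of $y$, and $\be^0\in L^2$ forces $\be^0=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{entry}]
The first claim is Lemma~\ref{bounded}. Let $u$ be global and bounded, and choose $t_j\to\infty$ with $D(t_j)\to0$. All limits below are taken along this sequence.

We have $u=U+\bar w+(Q-q)$, and the functions $\bar w$, $Q-q$, $\nabla\bar\psi$, $\nabla_X\bar\mu$ tend to zero with all derivatives. So any sequence of translates of $U(t_j)$ has a subsequence converging locally smoothly to a bounded solution of $-\Delta U+f(U)=\text{const}$. By \eqref{bog}, Lemma~\ref{energy} and Fatou's lemma, the limit satisfies the integral bounds of Lemma~\ref{rigid}. These force $f(U)\to0$ and $\Delta U\to0$ as $z\to\infty$, so the constant vanishes. Lemma~\ref{rigid} now shows that $\|\be^0\|_\infty\to0$. As $\|\be^0\|_2$ is bounded, $\be^0\to0$ in $L^s$ for all $s>2$.

Put $\alpha_0=\frac9{20}$. For large $j$, \eqref{ode} holds on every line, so $U-q_0\to0$ in $L^\infty\cap L^{d/\alpha_0}$. In particular $u$ has a decomposition \eqref{dec}, with components $\psi,w$. Here $\psi$ is bounded because $u-q$ vanishes at infinity. By \eqref{dpsi} and interpolation, $\nabla\psi$ and $w$ tend to zero in $C^{20}$.

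At corresponding points,
\[
|w|\le|U-q_0|+|\bar w|+o(1)\,e^{-|x-\psi|/2}.
\]
Since $[\bar w]_\alpha$ is bounded, $\|\bar w\|_\infty\to0$ and $\alpha_0<\alpha$, this gives $[w]_{\alpha_0}\to0$.

It remains to bound $\|\psi\|_{(\alpha_0)}$. Define $\psi_1$ by $\int Uq'(z-\psi_1)dz=0$. As in \eqref{dpsi}, $\nabla\psi_1$ is bounded in $L^2(\R^n)$ and tends to zero uniformly. So it tends to zero in $L^{n/\alpha_0}$, as $n/\alpha_0>2$. Morrey's inequality gives $\|\psi_1\|_{(\alpha_0)}\to0$. Next,
\[
\|\bar\psi\|_{(\alpha_0)}\ls(t^{-2/9})^{11/20}(t^{1/6})^{9/20}\to0 .
\]
Finally $\psi-\bar\psi-\psi_1$ tends to zero in $C^1$.
\end{proof}

\section{Proof of the Theorems}\label{s5}

\begin{proof}[Proof of Theorem~\ref{th1}]
Part (a) follows from Proposition~\ref{entry} and, for small data, from Proposition~\ref{small}.

For (b), the functions $u(t)$, $t\ge1$, form a bounded subset of $C_b^\infty$. By Proposition~\ref{entry} we can apply Propositions~\ref{small} and~\ref{upgrade} from some time $t_0$ on. Thus
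\[
\|u-q(x-\psi)\|_\infty+\|\nabla_yu\|_\infty\ls\cS\ls t^{-a/3}.
\]
We claim that $v(t_0)=e^{t_0\cL}h+\nabla\cdot F$ with $F\in L^p$. First, in the original coordinates, $u(t_0)-q-e^{t_0\cL}h$ is the divergence of $\int_0^{t_0}\nabla(\mu-He^{s\cL}h)\,ds$, whose integrand has $L^p$ norm $O(s^{-3/4})$. Second, at time $t_0$,
\[
v(z,y)-\big(u(z,y)-q(z)\big)=\p_z\Big(\int_0^{\psi}\big(u(z+s,y)-q(z)\big)ds-\int_{-\infty}^z(Q-q)\Big).
\]
The last bracket is in $L^p$ by Lemma~\ref{flux}(b), since $\psi(t_0)$ is bounded. This proves the claim.

Now \eqref{duh} and Lemma~\ref{semi} give $\psi=\psi_h+\psi^{\rm nl}+O(t^{-a/3})$. So (b) follows from Proposition~\ref{upgrade}.

Lemma~\ref{semi} also gives
\begin{equation}\label{upper}
\|\psi_h\|_\infty\ls\ssum k^{-1}M_kh .
\end{equation}
With \eqref{main} this proves the first half of (c). For the second half, write \eqref{psih} as
\begin{equation}\label{four}
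-\psi_h(0,t)=\frac1{2(2\pi)^n}\int_{\R^n}\int_\R\int_0^t\mathsf p(s,x)\,e^{-(t-s)|\xi|^3/3-s|\xi|^2}\,\hat h(x,\xi)\,ds\,dx\,d\xi .
\end{equation}
For $h_\ell=e^{-|X|^2/\ell^2}$ the integrand is nonnegative. If $1\le\ell\le\sqrt t$, restrict it to $|x|\le\ell$, $s\le\ell^2$ and $|\xi|\le\min(\ell^{-1},t^{-1/3})$. This gives
\begin{equation}\label{lower}
-\psi_{h_\ell}(0,t)\gtrsim\ell\min(1,\ell t^{-1/3})^n .
\end{equation}
The function $h=\delta\int_2^\infty h_\ell\,\ell^{-2}(\log\ell)^{-3/4}d\ell$ is $O(|X|^{-1}(\log|X|)^{-3/4})$ at infinity, so it lies in $L^d\cap L^\infty$. By \eqref{lower}, $-\psi_h(0,t)\gtrsim\delta(\log t)^{1/4}$ for large $t$. Parts (a) and (b) with $p=d$ give $R(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
If $r\le d$, Theorem~\ref{th1} applies with every $a\in(\frac23,r)$. For $a$ close to $r$ it gives $R(t)=o(1)$ and $R(t)=o(t^{-(r-1)/3})$. We have $M_kh\ls k^r$ for $r<d$, and $M_kh\ls k^d\log(2/k)$ for $r=d$. So (a) and (b) follow from \eqref{upper}.

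If $r>d$, take $a=d$, so that $R(t)\ls t^{-d/3}$. Since $\psi_h^2\ls t^{-2n/3}\le t^{-d/3}$, we get
\begin{equation}\label{rem}
\tilde u=-q'\big(\psi_h+\tfrac A2\phi\big)+O(t^{-d/3}).
\end{equation}
Now $h$ is the sum of $A$ times the Dirac mass and $\nabla\cdot F$, where
\[
F(X)=-X\int_1^\infty h(sX)s^{d-1}ds,\qquad |F|\ls|X|^{1-d}(1+|X|)^{d-r}.
\]
Thus $M_kF$ is $O(k^{r-1})$, $O(k^d\log(2/k))$ or $O(k^d)$ in the three cases of (c). By Lemma~\ref{semi}, applied to $h$, to the Dirac mass and to $\nabla\cdot F$,
\[
|\psi_h+\tfrac A2\phi|\ls\ssum M_kF+t^{-d/3}.
\]
This proves (c).

For optimality take $h=\delta\int_2^\infty h_\ell\,\ell^{-r-1}d\ell$, which is comparable to $\delta(1+|X|)^{-r}$. Integrating \eqref{lower} over $\ell\le\sqrt t$ shows that the rates in (a) and (b) are attained.

Let $d<r\le d+1$. In \eqref{four} the region $|\xi|>1$ contributes $O(e^{-ct})$. For $|\xi|\le1$ we have $\hat h(x,\xi)\le\hat h(x,0)$, and the identity
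\begin{equation}\label{laplace}
\int_0^\infty\mathsf p(s,x)e^{-\lambda s}ds=e^{-|x|\sqrt\lambda}
\end{equation}
gives $\int_0^t\mathsf p\,e^{s|\xi|^3/3-s|\xi|^2}ds\le e^{-|x||\xi|/2}$. Hence, for large $t$,
\[
\psi_h(0,t)+\tfrac A2\phi(0,t)\gtrsim t^{-n/3}\int\min(1,|x|t^{-1/3})\,h\,dX .
\]
This has the order stated in (c), and it dominates the error in \eqref{rem}.

Let $r>d+1$. Translating $h$ by a unit vector $e\in\R^n$ translates $u$ and preserves $A\ne0$. Since $\|\phi(\cdot-e,t)-\phi(\cdot,t)\|_\infty\gtrsim t^{-d/3}$, the two remainders cannot both be $o(t^{-d/3})$.
\end{proof}

\section{The resolvent}\label{s6}

After a Fourier transform in $y$, with $\kappa=|\xi|^2$, the resolvent equation of $\cL$ is
\begin{equation}\label{res}
\lambda v+D_\kappa H_\kappa v=S=S_0+\p S_1,\qquad D_\kappa=-\p^2+\kappa,\quad H_\kappa=H_0+\kappa .
\end{equation}
We allow complex $\kappa$ and put $\rho=(|\lambda|+|\kappa|)^{1/2}$. Let $\mathcal P$ be the set of $(\lambda,\kappa)$ with $0<\rho\le\rho_0$ that satisfy one of the following:
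\begin{itemize}
\item $|\arg\lambda|\le\frac{3\pi}4$, and either $|\arg\kappa|\le\frac1{100}$ or $|\kappa|\le\frac1{100}|\lambda|$;
\item $|\arg\kappa|\le\frac1{100}$ and $|\lambda|\le\frac1{100}|\kappa|^{3/2}$.
\end{itemize}
For fixed $j$ and small $c>0$ put
\[
I=e^{-c\rho|\cdot|}*\sum_{i\le j+1}\big(|\p^iS_0|+\rho|\p^iS_1|\big),\qquad
I_1=e^{-|\cdot|/4}*\sum_{i\le j+1}|\p^iS_1| .
\]

\begin{lemma}\label{resolvent}
Let $\rho_0$ be small. On $\mathcal P$, equation \eqref{res} is uniquely solvable in $L^2$. The solution $v=w-\psi q'$ is holomorphic in $(\lambda,\kappa)$ and satisfies
\begin{gather*}
|\lambda\psi|\ls I(0),\qquad |\p^jw|+|H_\kappa v|\ls I/\rho,\qquad |\p H_\kappa v|\ls I+I_1,\\
|\p^{j+1}w|\ls I+I_1+e^{-|z|/2}|\kappa\psi| .
\end{gather*}
If $S_1=0$ and $\zeta_0=\sqrt{\lambda+\kappa}$, then
\begin{equation}\label{psires}
\psi=-\frac{\int e^{-\zeta_0|z|}S_0\,dz}{2(\lambda+\kappa\zeta_0/3)}+O\Big(\frac{\rho I(0)}{|\lambda|}\Big).
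\end{equation}
In the statements about $\psi$, only the term $i=0$ of $I$ is needed.
\end{lemma}

\begin{proof}
Let $\lambda_1=\lambda+O(\lambda^2)$ solve $\lambda_1-\lambda_1^2=\lambda$, and let $\zeta=\sqrt{\kappa+\lambda_1}$. On $\mathcal P$,
\begin{equation}\label{sector}
\operatorname{Re}\zeta\gtrsim\rho,\qquad |\lambda+\kappa\zeta/3|\gtrsim|\lambda|+|\kappa|\rho .
\end{equation}
Indeed, in each of the sums $\kappa+\lambda_1$ and $\lambda+\kappa\zeta/3$, either one term dominates or the angle between the terms stays away from $\pi$. With $V=-3q'$ we have
\[
(D_\kappa+\lambda_1)(H_\kappa-\lambda_1)=\lambda+D_\kappa H_\kappa+\lambda_1V .
\]
So $m=(H_\kappa-\lambda_1)v$ satisfies
\begin{equation}\label{m}
m=G(S+\lambda_1Vw-\lambda_1\psi Vq'),\qquad Gg=\frac{e^{-\zeta|\cdot|}}{2\zeta}*g .
\end{equation}
The spectrum of $H_0$ is $\{0,\frac34\}\cup[1,\infty)$, see \cite{KKT}. Let $P$ be the projection onto its kernel, which is spanned by $q'$. Then
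\[
w=(H_0+\kappa-\lambda_1)^{-1}(1-P)m,\qquad \int q'm=-\tfrac23(\kappa-\lambda_1)\psi .
\]
The integral kernel of $(H_0+s)^{-1}(1-P)$ is holomorphic for $|s|\le\frac14$. It is $O(e^{-|z-z'|/2})$ on the boundary circle, hence also inside. Thus $|w|\ls e^{-|\cdot|/2}*|m|$.

Put $m_0=\int e^{-|z|/2}|m|$. Then $\int e^{|z|/4}|Vw|\ls m_0$, and $|GS|\ls I/\rho$. As $|\lambda_1|/\rho\ls\rho_0$, equation \eqref{m} gives
\[
m_0\ls\rho^{-1}\big(I(0)+|\lambda\psi|\big).
\]
Next, $\zeta Gq'=e^{-\zeta|z|}+O(\rho e^{-c\rho|z|})$ and $\int Vq'=-2$. Multiplying \eqref{m} by $\zeta q'$ and integrating, we obtain
\[
-2\Big(\lambda+\frac{\kappa\zeta}3\Big)\psi=\zeta\int q'\,GS+O\big(\rho I(0)+\rho|\lambda\psi|\big).
\]
By \eqref{sector}, $(|\lambda|+|\kappa|\rho)|\psi|\ls I(0)$. Since $\zeta-\zeta_0=O(\rho^3)$, we also get \eqref{psires}. Returning to \eqref{m},
\[
|m|+|w|\ls I/\rho,\qquad |m'|\ls I+|S_1|\ls I+I_1 .
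\]

Let $Z=|\kappa\psi|+I(0)+I_1(0)$. A weighted Poincar\'e inequality gives $m_0\ls|\int q'm|+\int e^{-|z|/2}|m'|\ls Z$, so $|w|\ls e^{|z|/2}Z$. Let $G_1$ be the Green function of $-\p^2+1+\kappa-\lambda_1$. For $i\ge1$,
\[
\p^iw=G_1*\p^im-G_1'*\p^{i-1}(Pm+Vw),\qquad m''=\zeta^2m-S-\lambda_1Vv .
\]
Induction on $i\le j+1$ gives $|\p^im|\ls I+I_1$ and $|\p^iw|\ls I+I_1+e^{-|z|/2}Z$. The remaining bounds follow, since $I_1\le I/\rho$, $|\kappa\psi|\ls I(0)/\rho$ and $H_\kappa v=m+\lambda_1v$.

These a priori estimates show that $\lambda+D_\kappa H_\kappa:H^4\to L^2$ is injective. It is a compact perturbation of the invertible operator $(D_\kappa+\lambda_1)(D_\kappa+1-\lambda_1)$. Hence it is invertible, with holomorphic inverse.
\end{proof}

\section{Estimates for the semigroup}\label{s7}

\begin{proof}[Proof of Lemma~\ref{semi}]
For bounded $t$ the lemma follows from the short time theory, so let $t$ be large. By approximation we may take compactly supported data. We have $e^{t\cL}\nabla\cdot F=\nabla\cdot F(t)$, where $F_t=-\Delta^2F+\nabla(f'(q)\nabla\cdot F)$. After evolving for time $\frac12$, all derivatives of the data are therefore bounded by $Ce^{-|\cdot|}*|h|$ and $Ce^{-|\cdot|}*|F|$. Convolution with $e^{-|\cdot|}$ increases $\theta_k$ and $\tilde\theta_k$ by a bounded factor only. So for the pointwise estimates we may lose any fixed number of derivatives of the data.

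\emph{The contours.} For real $\kappa\ge0$ the spectrum of $-D_\kappa H_\kappa$ lies in $(-\infty,-\kappa^2]$, as observed in \cite{KKT}. Indeed, the essential spectrum is that of $-D_\kappa^2-D_\kappa$. For an eigenvalue, test \eqref{res} with $H_\kappa v$ and use $H_\kappa\ge\kappa$. We represent the semigroup as $\frac1{2\pi i}\int e^{\lambda t}(\lambda+D_\kappa H_\kappa)^{-1}d\lambda$ along contours $\lambda_0+\R_+e^{\pm2\pi i/3}$.

Take a smooth partition of unity $1=\chi_\infty(\xi)+\sum\chi_k(\xi)$, with dyadic $k\in[k_*,k_0]$. Here $k_0$ is a small multiple of $\rho_0$, and $k_*$ is a small multiple of $t^{-1/2}$. The function $\chi_{k_*}$ is supported in $|\xi|\le2k_*$, the other $\chi_k$ in $k/2\le|\xi|\le2k$, and $\chi_\infty$ in $|\xi|\ge k_0$. For $\chi_\infty$ take $\lambda_0=-k_0^4/2$. For $\chi_k$ take $\lambda_0=1/t$ if $tk^3\le1$, and $\lambda_0=-c_1k^3$ otherwise. For small $c_1$ the last choice is permitted by Lemma~\ref{resolvent}.

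\emph{Small parameters.} Consider $\chi_k$ and the part $|\lambda|\le\rho_0^2/2$ of its contour. There $(\lambda,\kappa)\in\mathcal P$ for all complex $\kappa$ within a distance $ck^2$ of $|\xi|^2$. Moreover
\[
|\lambda|\gtrsim\frac1t,\qquad k\ls\rho\ls k(1+t|\lambda|)^{1/2},\qquad
\int|e^{\lambda t}|(1+t|\lambda|)^N|d\lambda|\ls\frac{e^{-ctk^3}}t .
\]
Apply Lemma~\ref{resolvent} with $S_0=\hat h+i\xi\cdot\hat F_y$ and $S_1=\hat F_1$. For fixed $z$ and $\lambda$, each quantity estimated there is a linear functional of $(S_0,S_1)$, holomorphic in $\kappa$. By Cauchy's estimate, each $\xi$-derivative of this functional costs a factor $C/k$. So after multiplication by $\chi_k$, its inverse Fourier transform obeys the same bound times $k^n(1+k|y|)^{-N}$, for any $N$.

Up to powers of $1+t|\lambda|$, this turns $I$ into $J_k$ and $I_1$ into $\tilde\theta_k*|F|$. A $y$-derivative gives a factor $k$, and $t\p_t$ gives a factor $t\lambda$. Integration in $\lambda$ now yields the $k$-th term of each sum in Lemma~\ref{semi}. The boundedly many terms with $k<t^{-1/2}$ are comparable to the lowest term of $\ssum$.

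\emph{The other parameters.} On the rest of the contours, $\kappa\ge0$ is real and $|e^{\lambda t}|\le e^{-ct(1+|\lambda|)}$. The resolvent is uniformly bounded on $L^2$. For bounded parameters this follows by compactness. For large ones it follows from a Neumann series, since $\|(\lambda+D_\kappa^2+D_\kappa)^{-1}D_\kappa\|\ls(|\lambda|+\kappa^2)^{-1/2}$. Both arguments survive conjugation with $e^{\pm cz}$ for small $c$. By elliptic regularity and the resolvent identity, the resolvent and its $\xi$-derivatives are bounded on the corresponding weighted Sobolev spaces, with norms growing at most polynomially in $\lambda$ and $\xi$. The growth in $\xi$ is absorbed by derivatives of the data. So this part contributes $O(e^{-ct}J_1)$, which is covered by the term $k=1$.

\emph{The leading term.} We prove \eqref{lead} without smoothing $h$ first. This is possible because the statements on $\psi$ in Lemma~\ref{resolvent} involve no derivatives. For $|\lambda|\ge\rho_0^2/2$ we let the adjoint resolvent act on $q'$, and the piece $\chi_\infty$ is already known to be $O(e^{-ct}M_1h)$. By \eqref{laplace}, the Fourier--Laplace transform of $\psi_h$ is
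\[
-\frac{\int e^{-\zeta_0|z|}\hat h\,dz}{2(\lambda+|\xi|^3/3)} .
\]
Its contributions from $\chi_\infty$ and from $|\lambda|\ge\rho_0^2/2$ are again $O(e^{-ct}M_1h)$.

For $k>k_*$ the function $\kappa^{3/2}$ is holomorphic, and $|\kappa\zeta_0-\kappa^{3/2}|\ls\rho|\lambda|$. So the denominator above agrees with that of \eqref{psires} up to a factor $1+O(\rho)$.

For $k=k_*$ both denominators may be replaced by $2\lambda$. In \eqref{psires} this costs a holomorphic factor $1+O(\rho)$. For $\psi_h$, the multiplier $|\xi|^3/\lambda$, cut off smoothly at $|\xi|\sim k_*$, has a kernel of $L^1$ norm $O(k_*)$, and we use a Neumann series.

Thus in each piece the difference $\psi-\psi_h$ gains a factor $k$ over the bound $e^{-ctk^3}k^{-1}M_kh$ for $\psi$. Summing over $k$ proves \eqref{lead}.
\end{proof}

\end{document}
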